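\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The curves $Z^3=f(X,Y)$ and their relative Brauer groups]
{The curves $Z^3=f(X,Y)$ as cyclic twists and their relative Brauer groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a nondegenerate binary cubic form over a field $k$ in which $6\ne0$, and let $\cC_f$ be the plane cubic $Z^3=f(X,Y)$. Haile, Han and Wadsworth identified these cubics with the twists of the elliptic curves $y^2=x^3+c$ by a subgroup of order $3$. They deduced that $\Br(k(\cC_f)/k)$ consists of cup products indexed by the rational points of the Jacobian, and that these are explicit cyclic algebras when $f$ is diagonal. We give a short proof of these results from textbook facts. The twists are found by Hilbert's Theorem~90 for $\SL_2$, and the cup product is found by evaluating one cocycle at one point. The theorem of Ciperiani and Krashen, the Tate pairing, and formulas for Jacobians or isogenies are not used.
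\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ in which $6\neq 0$, a separable closure $k_s$, and put $G=\Gal(k_s/k)$. A binary cubic form
\[
f=AX^3+3BX^2Y+3CXY^2+DY^3
\]
has the discriminant
\[
\Delta_f=\tfrac14\bigl(A^2D^2-3B^2C^2+4AC^3+4B^3D-6ABCD\bigr),
\]
which is $-1/108$ times the usual one. Thus $\Delta_{f\circ M}=(\det M)^6\Delta_f$ for a linear substitution $M$. If $\Delta_f\ne0$, then $f$ has three distinct zeros in $\mathbb P^1(k_s)$, and $\cC_f\colon Z^3=f(X,Y)$ is a smooth projective curve of genus~$1$. Our subject is the group $\Br(k(\cC_f)/k)$ of Brauer classes over $k$ that are split by the function field of this curve.

This group was determined by Haile, Han and Wadsworth \cite{HHW}. To state their result, take $c\in k^*$ and set
\[
\Delta=-c/27,\qquad \cE\colon y^2=x^3+c,\qquad \cT=\{\cO,(0,\pm\sqrt c)\}.
\]
Let $\lambda\colon\cE\to\cE'$ be the quotient by the subgroup $\cT$, let $\lambda'\colon\cE'\to\cE$ be its dual, and let $\cT'=\ker\lambda'$. Write $\partial\colon\cE(k)\to H^1(k,\cT')$ for the connecting map of $\lambda'$. The result has three parts.
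\begin{enumerate}
\item[(A)] The homogeneous spaces of $\cE$ that come from $H^1(k,\cT)$ are the curves $\cC_f$ with $\Delta_f\in\Delta k^{*6}$ \cite[Th.~6.1]{HHW}.
\item[(B)] If $\cC_f$ comes from $\delta\in H^1(k,\cT)$, then $P\mapsto\partial(P)\cup\delta$ maps $\cE(k)$ onto $\Br(k(\cC_f)/k)$ \cite[(6.6)]{HHW}.
\item[(C)] For $f=aX^3+bY^3$ the group is made up of cyclic algebras built from $a$ and the cube roots of $s\pm\sqrt c$, where $(r,s)\in\cE(k)$ \cite[Props.~4.1, 4.4]{HHW}.
\end{enumerate}
We reprove all three parts, with no further hypothesis on $k$ or $f$.

The original proof of (A) starts with a fixed field computation, valid when $\Delta$ and $-3$ are squares. These two assumptions are then removed by restriction and corestriction, using the formulas of \cite{An} for the Jacobian of a plane cubic. Part (B) is obtained from a theorem of Ciperiani and Krashen \cite[\S4.1]{CK}. That theorem rests in turn on Lichtenbaum's description of the Tate pairing \cite{L1} and Bashmakov's comparison of the Tate and Weil pairings \cite{Ba}; see \cite[\S2]{AA} for a treatment of these pairings by Ext sheaves. Part (C) uses equations for $\lambda$ and $\lambda'$ and a calculation with the addition law. Another route to the Brauer classes goes through the Clifford algebra of $f$. It is due to Haile \cite{H}, and has been extended to other genus~$1$ curves by Kuo \cite{K} and Fisher \cite{F}, among others.

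The later work closest to (A) is that of Bhargava, Elkies and Shnidman \cite[\S\S2--3]{BES}. They match the $\SL_2(k)$-orbits of forms of fixed discriminant with $H^1(k,\cT)$, by describing both sets through cube classes in a quadratic \'etale algebra. They also identify the stabilizer of a form with the kernel of the isogeny, and note that the $\cC_f$ are the associated coverings.

In \S2 we observe that the stabilizer acts on $\cE$ itself as the group of translations by $\cT$. Then (A) follows, with neither set computed, from the standard principle relating orbits to the cohomology of a stabilizer (see \cite{BG}, and \cite{BH} for other genus~$1$ models). In \S3 we prove (B). The main point is to represent divisor classes by fibers of $\lambda$. Twisting by $\cT$ does not change the Galois action on these fibers, and the resulting Brauer cocycle, evaluated at $\cO$, is already the cup product. The passage from Brauer classes to invariant divisor classes is the one used by Lichtenbaum \cite{L2}, and Lemma~\ref{weil} is the usual construction of the Weil pairing \cite[III.8]{Si}; we include the proofs of both. In \S4 the same lemma gives (C), by the familiar descent argument of \cite[X.1]{Si}.

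Here are the standard facts that we use. Points, functions and divisors are taken over $k_s$, and cochains are continuous.

From \cite[Chs.~III, X]{Si} we need the existence of $\lambda$ and $\lambda'$. They are \'etale of degree $3$, hence surjective on $k_s$-points, and their composite in either order is multiplication by $3$. By Riemann--Roch, a divisor of degree $n$ on an elliptic curve is linearly equivalent to $(R)+(n-1)(\cO)$ for a unique point $R$, and for the divisor $\sum n_i(R_i)$ this point is $\sum n_iR_i$. The homogeneous space of a cocycle $\gamma\colon G\to\cE(k_s)$ is the curve $\cC$ over $k$, unique up to isomorphism, that admits a $k_s$-isomorphism $\theta\colon\cE\to\cC$ with
\begin{equation}\label{twist}
\sigma(\theta(R))=\theta(\sigma R+\gamma_\sigma)\qquad(\sigma\in G,\ R\in\cE(k_s)).
\end{equation}
We call $\cC$ the \emph{twist of $\cE$ by $\gamma$}. Its Jacobian is $\cE$.

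From Galois cohomology \cite[Ch.~X]{Se}, \cite[Chs.~3, 4]{GS} we need the vanishing of $H^1$ for $\SL_2(k_s)$ and for permutation $\mathbb Z$-modules, and the natural isomorphism $\Br(L/K)\cong H^2(\Gal(L/K),L^*)$ for a Galois extension $L/K$. Finally, suppose a character $G\to\mathbb Z/3$ cuts out the cubic field $S$ and sends $\tau\in\Gal(S/k)$ to $1$. Then its cup product with the Kummer class of $a\in k^*$ is the class of the cyclic algebra $(S/k,\tau,a)$, up to a universal sign \cite[Prop.~4.7.3]{GS}.

\section{The twists of $y^2=x^3+c$ that come from $H^1(k,\cT)$}

In the coordinates $x=Z/Y$, $y=X/Y$, the curve $\cE$ is itself one of our cubics:
\[
\cE=\cC_{f_0},\qquad f_0=X^2Y-cY^3,\qquad \Delta_{f_0}=\Delta .
\]
Here $\cO=(1:0:0)$, and $\cT$ is cut out by $Z=0$, so the points of $\cT$ are the zeros of $f_0$. Let $\SL_2$ act on $\mathbb P^2$ through $(X,Y)$, leaving $Z$ fixed. A matrix $M$ with $f\circ M=f_0$ then defines an isomorphism $\cE\to\cC_f$.

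\begin{lemma}\label{normal}
Let $\Delta_f=\Delta$, and let $p\in\mathbb P^1(k_s)$ be a zero of $f$. There is exactly one $M\in\SL_2(k_s)$ with $f\circ M=f_0$ and $M(1:0)=p$.
\end{lemma}

\begin{proof}
After a substitution in $\SL_2(k_s)$ we may assume $p=(1:0)$. Then $A=0$, and $B\ne0$ since the zero is simple. The matrices fixing $p$ are given by $M(X,Y)=(uX+vY,\,u^{-1}Y)$. The coefficients of $X^2Y$ and $XY^2$ in $f\circ M$ are $3Bu$ and $6Bv+3Cu^{-1}$, and exactly one pair $(u,v)$ makes them $1$ and $0$. For this pair $f\circ M=X^2Y+D'Y^3$. Comparing discriminants gives $D'/27=\Delta$, so $D'=-c$.
\end{proof}

\begin{lemma}\label{stab}
The stabilizer $\Gamma$ of $f_0$ in $\SL_2(k_s)$ acts on $\cE$ by translations, and $M\mapsto M(\cO)$ is a $G$-equivariant isomorphism $\Gamma\to\cT$.
\end{lemma}

\begin{proof}
By Lemma~\ref{normal} for $f=f_0$, the group $\Gamma$ acts simply transitively on $\cT$. So an element $M\neq1$ of $\Gamma$ has order $3$ and fixes no point of $\cE$ with $Z=0$. Its eigenvalues are the two primitive cube roots of unity, so its only fixed point with $Z\ne0$ is $(0:0:1)$, which is not on $\cE$. Hence the morphism $R\mapsto M(R)-R$ from $\cE$ to $\cE$ misses $\cO$, even over the algebraic closure, and must be constant. Thus $M$ is translation by $M(\cO)$, and the equivariant bijection $M\mapsto M(\cO)$ is a homomorphism.
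\end{proof}

\begin{theorem}\label{A}
Up to $k$-isomorphism, the twists of $\cE$ by cocycles $G\to\cT$ are exactly the curves $\cC_f$, where $f$ is a binary cubic form over $k$ with $\Delta_f\in\Delta k^{*6}$.
\end{theorem}

\begin{proof}
Rescaling $X$ multiplies $\Delta_f$ by an arbitrary sixth power and gives an isomorphic curve, so we need only consider forms with $\Delta_f=\Delta$. By Lemma~\ref{normal}, the forms over $k_s$ of this discriminant are the $f=f_0\circ M^{-1}$ with $M\in\SL_2(k_s)$. Put
\[
\gamma_\sigma=M^{-1}\sigma(M).
\]
Since $\sigma f=f_0\circ\gamma_\sigma^{-1}\circ M^{-1}$, the form $f$ is defined over $k$ if and only if the cocycle $\gamma$ takes values in $\Gamma\cong\cT$. In that case $\theta=M$ satisfies \eqref{twist} by Lemma~\ref{stab}, so $\cC_f$ is the twist of $\cE$ by $\gamma$. Every cocycle $G\to\Gamma$ arises from some $M$, because $H^1(k,\SL_2)=1$.
\end{proof}

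\section{Fibers of the isogeny and the group $\Br(k(\cC)/k)$}

For a point $Q$ of $\cE'$, let $F_Q=\lambda^*(Q)$ be the fiber over $Q$, a divisor of degree $3$ on $\cE$. If $\lambda R=Q$, its points are the $R+t$ with $t\in\cT$, and their sum is $3R=\lambda'Q$. Therefore
\begin{equation}\label{abel}
F_{Q_1}\sim F_{Q_2}\iff Q_1-Q_2\in\cT'.
\end{equation}
As $\lambda'$ is surjective, every divisor class of degree $3$ contains exactly three fibers.

\begin{lemma}\label{weil}
There is a perfect $G$-equivariant pairing $e\colon\cT'\times\cT\to\mu_3$ such that
\[
g(R+t)=e(t',t)\,g(R)\qquad\text{whenever}\quad\dv g=F_{Q+t'}-F_Q .
\]
\end{lemma}

\begin{proof}
Given $Q$ and $t'\in\cT'$, such a function $g$ exists by \eqref{abel}. Its divisor is invariant under translation by $t\in\cT$, so $g(R+t)/g(R)$ is a constant. This constant is multiplicative in $t$, and so lies in $\mu_3$. Changing $Q$ replaces $g$ by a scalar multiple of a translate, so the constant depends only on $t'$ and $t$; call it $e(t',t)$. Multiplying the functions for $(Q,t_1')$ and $(Q+t_1',t_2')$ shows that $e$ is multiplicative in $t'$. Applying $\sigma\in G$ to $g$ shows that $e$ is equivariant. If $e(t',\cdot)=1$, then $g$ descends to a function on $\cE'$ with divisor $(Q+t')-(Q)$, which forces $t'=\cO'$.
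\end{proof}

We form cup products in $\Br(k)$ by means of $e$. The only other isomorphism $\cT'\otimes\cT\to\mu_3$ is $e^{-1}$. It changes all the cup products by a sign, which does not affect the next theorem.

\begin{theorem}\label{B}
Let $\cC$ be the twist of $\cE$ by a cocycle $\gamma\colon G\to\cT$. Then the homomorphism
\[
\beta\colon\cE(k)\to\Br(k),\qquad\beta(P)=\partial(P)\cup[\gamma],
\]
has image $\Br(k(\cC)/k)$. By Theorem~\ref{A}, this applies to every $\cC_f$ with $\Delta_f\ne0$, on taking $c=-27\Delta_f$.
\end{theorem}

\begin{proof}
Identify $\cC$ with $\cE$ over $k_s$ as in \eqref{twist}, and write $*$ for the Galois action belonging to $\cC$. On points, functions and fibers it is
\[
\sigma*R=\sigma R+\gamma_\sigma,\qquad(\sigma*g)(R)=(\sigma g)(R-\gamma_\sigma),\qquad\sigma*F_Q=F_{\sigma Q}.
\]
The group $\Br(k(\cC)/k)$ is the kernel of $H^2(G,k_s^*)\to H^2(G,k_s(\cC)^*)$. So it consists of the classes of those coboundaries
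\[
dg(\sigma,\tau)=g_\sigma\cdot(\sigma*g_\tau)\big/g_{\sigma\tau},\qquad g_\sigma\in k_s(\cC)^*,
\]
whose values are constant functions.

Let $P\in\cE(k)$. Choose $Q\ne\cO'$ with $\lambda'Q=P$, so that $\xi_\sigma=\sigma Q-Q$ represents $\partial(P)$. No fiber $F_{\sigma Q}$ contains $\cO$. So by \eqref{abel} there is a unique function $g_\sigma$ with
\begin{equation}\label{g}
\dv g_\sigma=F_{\sigma Q}-F_Q,\qquad g_\sigma(\cO)=1.
\end{equation}
Then $dg(\sigma,\tau)$ has divisor $0$, and so is equal to its value at $\cO$. The function $\sigma g_\tau$ has divisor $F_{\sigma Q+\sigma\xi_\tau}-F_{\sigma Q}$ and value $1$ at $\cO$. Hence Lemma~\ref{weil} gives
\begin{equation}\label{key}
dg(\sigma,\tau)=(\sigma g_\tau)(-\gamma_\sigma)=e(\sigma\xi_\tau,\gamma_\sigma)^{-1}.
\end{equation}
By the definition of the cup product, the right side represents $-[\gamma]\cup\partial(P)=\partial(P)\cup[\gamma]$. Thus $\beta(P)=[dg]$ lies in $\Br(k(\cC)/k)$.

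Conversely, let $h$ be a cochain for which $dh$ has constant values. Then $\sigma\mapsto\dv h_\sigma$ is a cocycle in the divisor group, which is a permutation module. So
\[
\dv h_\sigma=\sigma*\fd-\fd
\]
for some divisor $\fd$, and the class of $\fd$ is $*$-invariant. We are free to add a $*$-invariant divisor to $\fd$, and in this way we can arrange that $\deg\fd=3$. Indeed, if $3\mid\deg\fd$, add a multiple of $F_{\cO'}$. If not, some integer combination of $\fd$ and $F_{\cO'}$ has degree $1$. Its class is invariant and contains exactly one point, so this point is invariant, and we add a multiple of it.

Now $\fd+\dv w=F_Q$ for some function $w$ and some $Q\ne\cO'$. Replace $h_\sigma$ by $h_\sigma\cdot(\sigma*w)/w$. This leaves $dh$ unchanged and gives $\dv h_\sigma=F_{\sigma Q}-F_Q$. By \eqref{abel}, $\sigma Q-Q\in\cT'$ for all $\sigma$, so $P=\lambda'Q$ lies in $\cE(k)$. Each $h_\sigma$ is a constant multiple of the function $g_\sigma$ in \eqref{g}. Therefore $[dh]=[dg]=\beta(P)$ in $\Br(k)$.
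\end{proof}

\section{The connecting map, and cyclic algebras for $Z^3=aX^3+bY^3$}

The proofs of \eqref{abel} and Lemma~\ref{weil} use only that $\lambda$ and $\lambda'$ are dual isogenies of degree $3$. So both remain true with $\lambda$ and $\lambda'$ exchanged, and this lets us compute $\partial$ without an equation for $\cE'$. We regard $x$ and $y$ as functions on $\cE'$ by composing with $\lambda'$.

\begin{proposition}\label{conn}
There are functions $z_+,z_-$ on $\cE'$, defined over $k(\sqrt c)$, and a group isomorphism $\chi\colon\cT'\to\mu_3$ such that
\begin{equation}\label{z}
z_\pm^3=y\pm\sqrt c,\qquad z_+z_-=x,\qquad z_\pm(Q+t')=\chi(t')^{\pm1}z_\pm(Q)\quad(t'\in\cT').
\end{equation}
The function $u=z_++z_-$ is defined over $k$. For $P=(r,s)\in\cE(k)$, it maps the fiber $\lambda'^{-1}(P)$ bijectively onto the set of roots of $X^3-3rX-2s$.
\end{proposition}

\begin{proof}
Put $t_\pm=(0,\mp\sqrt c)\in\cT$. On $\cE$ we have
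\[
\dv(y\pm\sqrt c)=3(t_\pm)-3(\cO),\qquad\dv x=(t_+)+(t_-)-2(\cO).
\]
By \eqref{abel} for $\lambda'$, there are functions $z_\pm$ with divisors $\lambda'^*(t_\pm)-\lambda'^*(\cO)$. Since $x/y$ is a uniformizer at $\cO'$, we can fix them uniquely by requiring $z_\pm x/y$ to have value $1$ there. The function $x^3/y^2$ also has value $1$ at $\cO'$. So in each of the first two equations of \eqref{z}, the two sides have the same divisor and the same leading term at $\cO'$, and are equal. The third equation is Lemma~\ref{weil} for $\lambda'$, since $t_-=-t_+\neq\cO$.

By uniqueness, $\sigma\in G$ fixes or exchanges $z_+$ and $z_-$ according as it fixes or negates $\sqrt c$. This gives the fields of definition. Finally,
\[
\prod_{\zeta\in\mu_3}(X-\zeta z_+-\zeta^{-1}z_-)=X^3-3z_+z_-X-z_+^3-z_-^3=X^3-3xX-2y.
\]
So the three values of $u$ on $\lambda'^{-1}(P)$ are the roots of $X^3-3rX-2s$. They are distinct, since this polynomial has discriminant $108(r^3-s^2)=-108c$.
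\end{proof}

If $\lambda'Q=P=(r,s)\in\cE(k)$ and $\xi_\sigma=\sigma Q-Q$, it follows that
\begin{align}
\sigma(u(Q))&=\chi(\xi_\sigma)z_+(Q)+\chi(\xi_\sigma)^{-1}z_-(Q)&&\text{for all }\sigma\in G,\label{uQ}\\
\sigma(z_+(Q))&=\chi(\xi_\sigma)z_+(Q)&&\text{for all $\sigma$ fixing }\sqrt c.\label{zQ}
\end{align}
In particular, over $k(\sqrt c)$ the class $\partial(P)$ is the Kummer class of $s+\sqrt c$ whenever this element is nonzero. This is the formula of \cite[Prop.~3.2]{HHW}.

Now let $a,b\in k^*$ and $c=-\frac{27}4a^2b^2$, and fix a primitive cube root of unity $\omega$. For $P=(r,s)\in\cE(k)$, choose cube roots $\rho_\pm$ of $s\pm\sqrt c$ with $\rho_+\rho_-=r$, and put
\[
S_P=k(\rho_++\rho_-).
\]
When $\omega\in k$, the symbol $(a,m)_\omega$ denotes the $k$-algebra generated by $i,j$ with $i^3=a$, $j^3=m$ and $ij=\omega ji$.

\begin{theorem}\label{C}
Let $\cC$ be the curve $Z^3=aX^3+bY^3$.
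\begin{enumerate}
\item[(i)] Either $S_P=k$, or $S_P/k$ is cyclic of degree $3$ with generator $\tau_P\colon\rho_++\rho_-\mapsto\omega\rho_++\omega^2\rho_-$.
\item[(ii)] Put $\varphi(P)=[(S_P/k,\tau_P,a)]$, with $\varphi(P)=0$ if $P=\cO$ or $S_P=k$. Then $\varphi$ is a homomorphism of $\cE(k)$ onto $\Br(k(\cC)/k)$.
\item[(iii)] If $\omega\in k$, then $\varphi(r,s)=[(a,s+\sqrt c)_\omega]$ for $s\ne-\sqrt c$, and $\varphi(0,-\sqrt c)=[(a,4c)_\omega]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The form $f=b^2Y^3-ab^{-1}X^3$ has discriminant $a^2b^2/4=\Delta$. Its curve is $(bY)^3=aX^3+bZ^3$, which is isomorphic to $\cC$. Take $M$ and $\gamma$ for $f$ as in the proof of Theorem~\ref{A}. Since $M$ carries $\cT$ onto the zeros of $f$, we have $M(\cO)=(b:\alpha:0)$ with $\alpha^3=a$, and
\[
M(t)=(b:\psi(t)\alpha:0)\qquad(t\in\cT)
\]
for a bijection $\psi\colon\cT\to\mu_3$. As $\psi(\cO)=1$ and both groups have order $3$, $\psi$ is an isomorphism. Equation \eqref{twist} at $t$ reads
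\[
\sigma(\psi(t))\,\sigma\alpha=\psi(\sigma t)\,\psi(\gamma_\sigma)\,\alpha .
\]
Taking $t=\cO$ gives $\psi(\gamma_\sigma)=\sigma\alpha/\alpha$, and then the equation says that $\psi$ is equivariant. So $\psi$ identifies the $G$-module $\cT$ with $\mu_3$, and $[\gamma]$ with the Kummer class of $a$. By Lemma~\ref{weil}, $G$ acts trivially on $\cT'\cong\operatorname{Hom}(\cT,\mu_3)$. Identify $\cT'$ with $\mathbb Z/3$ by sending $\chi^{-1}(\omega)$ to $1$.

Let $P=(r,s)$. By \eqref{z}, the three possible pairs $(\rho_+,\rho_-)$ are the values of $(z_+,z_-)$ on $\lambda'^{-1}(P)$, so $\rho_\pm=z_\pm(Q)$ for some $Q$ in this fiber. The cocycle $\xi$ is now a character $G\to\mathbb Z/3$. By \eqref{uQ} and the injectivity of $u$ on the fiber, its kernel has fixed field $S_P$, and any $\sigma$ with $\xi_\sigma=1$ induces $\tau_P$. This proves (i). It also shows that $\beta(P)=[\xi]\cup[\gamma]$ is $\pm\varphi(P)$. The sign depends on our identifications but not on $P$, so (ii) follows from Theorem~\ref{B}.

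If $\omega\in k$, then $\sqrt c\in k$. For $s\ne-\sqrt c$, equation \eqref{zQ} shows that $S_P=k(\rho_+)$, with $\tau_P(\rho_+)=\omega\rho_+$ when $S_P\neq k$. Hence $\varphi(P)=[(a,s+\sqrt c)_\omega]$. The last formula follows because $(0,-\sqrt c)$ is twice $(0,\sqrt c)$ in $\cE(k)$.
\end{proof}

\begin{remark}
In the algebras of Theorem~\ref{C}, $a$ can be replaced by $b$, by symmetry. It can also be replaced by $-b/a$: run the proof with $f=aX^3+bY^3$, whose zeros are the $(\alpha:1)$ with $\alpha^3=-b/a$. These are the variants in \cite[Rem.~4.2(ii)]{HHW}.
\end{remark}

\begin{remark}
Both factors of the cup product are explicit even when $f$ is not diagonalizable. By \S2, $[\gamma]$ is the class of the $\cT$-torsor of zeros of $f$. By Proposition~\ref{conn}, $\partial(r,s)$ is the class of the $\cT'$-torsor of roots of $X^3-3rX-2s$. So $\beta(r,s)$ is split by any field over which either cubic has a zero (compare \cite[Rem.~6.4]{HHW}).
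\end{remark}

\end{document}
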